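\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sat}{\mathrm{Sat}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\pa}{pa}

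\title[The context-specific Hammersley--Clifford theorem]{A short proof of the context-specific Hammersley--Clifford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandr, Duarte and Vill proved that the model of a balanced CStree is cut out by the binomials of its saturated context-specific independence statements, and that these binomials form a Markov basis. We give a short elementary proof. Each outcome of a balanced CStree determines a perfect DAG. This allows us to extend the statement attached to each stage to a saturated one, and the extended statements connect any two tables in a fiber, one variable at a time. No toric fiber products or Gr\"obner bases are needed, and one statement per stage suffices. The same construction yields their theorem on directed moralization.
\end{abstract}

\maketitle

\section{Introduction}

A decomposable graphical model is the model of a perfect directed acyclic graph (DAG). Its ideal is generated by the quadratic binomials of its saturated conditional independence statements, those in which every variable occurs \cite{Dob03,GMS06}. These binomials therefore form a Markov basis \cite{DiS98}.

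A context-specific independence (CSI) statement is required to hold only when some variables take prescribed values \cite{BFGK96}. Such statements can be encoded by staged trees \cite{SA08}, and in particular by the CStrees of Duarte and Solus \cite{DS25}. Alexandr, Duarte and Vill \cite{ADV24} call the model $\MM(\TT)$ of a balanced CStree $\TT$ a \emph{decomposable context-specific model}, or \emph{decomposable CSmodel}. Their main theorem \cite[Theorems 1.1 and 5.3]{ADV24} extends the description above to these models. In this article we give a simpler proof of it.

To state the theorem, let $\sat(\TT)$ be the set of saturated statements that follow from the stages of $\TT$ by the CSI axioms, and let $I_{\sat(\TT)}$ be the ideal of their binomials. Let $\varphi_\TT$ be the monomial parametrization given by $\TT$, and let $\psi_\TT$ be the same map with the sum-to-one conditions imposed on the parameters. Full definitions are in Section~\ref{sec:prelim}.

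\begin{theorem}[Context-specific Hammersley--Clifford]\label{thm:main}
Let $\TT$ be a balanced CStree.
\begin{enumerate}
\item A distribution factorizes according to $\TT$ if and only if it is a zero of $I_{\sat(\TT)}$. This includes distributions on the boundary of the simplex.
\item We have $\ker(\varphi_\TT)=I_{\sat(\TT)}$, so the binomials of $\sat(\TT)$ form a Markov basis. One saturated statement for each stage suffices to generate this ideal.
\item The homogeneous elements of $\ker(\psi_\TT)$ generate $I_{\sat(\TT)}$, and
\[
\ker(\psi_\TT)=I_{\sat(\TT)}+\Big\langle \sum_{\xx}p_\xx-1\Big\rangle .
\]
\end{enumerate}
\end{theorem}

In \cite{ADV24} the linear equation is left implicit, and (3) is written $\ker(\psi_\TT)=I_{\sat(\TT)}$. The proof given there rests on two earlier theorems. Duarte and G\"orgen \cite[Theorem 10]{DG20} showed that a balanced staged tree has a toric ideal. Ananiadi and Duarte \cite{AD21} expressed this ideal, for stratified trees, as an iterated toric fiber product in the sense of Sullivant \cite{S07}. The generators are then followed through each product, with a case analysis on their multidegrees. G\"orgen, Maraj and Nicklasson \cite[Theorem 3.5]{GMN22} found a Gr\"obner basis of degree at most two for every balanced staged tree, but it is not expressed through CSI statements. We know of no other proof of Theorem~\ref{thm:main}.

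Our proof uses none of these results. It has three steps. First, the stages met by an outcome $\xx$ define a DAG $G_\xx$, and setting labels to zero in the balance equation shows that $G_\xx$ is perfect. Second, perfectness lets us extend the statement of each stage to a saturated statement. Third, the moves of the extended statement permute the values of the stage's variable without disturbing earlier variables, so two tables in a fiber can be made to agree one variable at a time.

The extended statements also give a quick proof of the other results announced in \cite[Theorems 1.2 and 1.3]{ADV24}.

\begin{theorem}\label{thm:moral}
Let $\TT$ be a balanced CStree, and apply directed moralization any number of times to each of its minimal context DAGs. The $d$-separation statements of the resulting DAGs imply the same CSI statements as $\TT$, and the binomials of the saturated ones generate $I_{\sat(\TT)}$. In particular, $\MM(\TT)$ is a finite intersection of decomposable DAG models, each imposed in one context.
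\end{theorem}

The minimal context DAGs of a balanced CStree need not be perfect \cite[Example 3.6]{ADV24}. The DAGs $G_\xx$, on the other hand, detect balance exactly. The next theorem also contains the converse direction of \cite[Theorem 5.13]{ADV24}, which is deduced there from \cite{DG20}.

\begin{theorem}\label{thm:char}
For a CStree $\TT$ the following are equivalent.
\begin{enumerate}
\item[(a)] The tree $\TT$ is balanced.
\item[(b)] The DAG $G_\xx$ is perfect for every outcome $\xx$.
\item[(c)] The ideal $\ker(\psi_\TT)$ is generated by $\sum_\xx p_\xx-1$ and the binomials of some set of saturated CSI statements.
\end{enumerate}
\end{theorem}

Several ingredients have precedents. Attaching a DAG to a context goes back to \cite{BFGK96} and is used for labeled DAGs in \cite{PNKC15}, and the parent sets of $G_\xx$ appear in the factorization of a CStree in \cite{DS25}. When $\TT$ represents a single DAG, the equivalence of (a) and (b) is \cite[Theorem 3.1]{DS21}. Two ideas in our second step come from \cite{ADV24}. One is to show that two stages coincide by producing a common vertex, as in Proposition 4.6 there. The other is to adjoin a variable to one side of a statement by absorption and contraction, as in the proof of Theorem 5.3 there. The exchange of coordinates in the third step is the classical move for decomposable graphical models \cite{Dob03}. The simplification comes from the perfectness of $G_\xx$, which lets us construct the saturated statements directly from the tree, before any ideal is considered.

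The article is arranged as follows. Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:comb} carries out the first two steps. We complete the proof of Theorem~\ref{thm:main} in Section~\ref{subsec:main}. The rest of Section~\ref{sec:alg} proves Theorems~\ref{thm:moral} and~\ref{thm:char}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $X_1,\dots,X_p$ be random variables, where $X_i$ takes values in $[d_i]=\{1,\dots,d_i\}$. A variable with one state is a constant and can be dropped, so we assume $d_i\ge2$. For $A\subseteq[p]$ put $\RR_A=\prod_{i\in A}[d_i]$. An \emph{outcome} is an element $\xx$ of $\RR=\RR_{[p]}$, and $\xx_A$ is its restriction to $A$. We work in the polynomial ring $\R[p_\xx:\xx\in\RR]$. A plus sign denotes summation over the omitted coordinates, as in $p_{\xx_A+}$ or $f(\xx_A+)$.

The vertices of our DAGs are elements of $[p]$, and every edge $i\to l$ has $i<l$. A DAG is \emph{perfect} if any two parents of a vertex are adjacent.

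\subsection{Context-specific independence statements}
A \emph{CSI statement} has the form
\[
X_A\ind X_B\mid X_U,\,X_C=\cc,
\]
where $A,B,U,C\subseteq[p]$ are disjoint and $\cc\in\RR_C$. We call $X_C=\cc$ its \emph{context}. Its polynomials are the $2\times2$ minors of the matrices $(p_{\xx_A\xx_B\xx_U\cc+})_{\xx_A,\xx_B}$, with one matrix for each $\xx_U\in\RR_U$. A distribution satisfies the statement when these minors vanish. Statements with $A$ or $B$ empty are trivial and are always granted.

The statement is \emph{saturated} if $A\cup B\cup U\cup C=[p]$. Its polynomials are then the binomials $p_\xx p_\yy-p_{\xx'}p_{\yy'}$, where $\xx_C=\yy_C=\cc$ and $\xx_U=\yy_U$, and where $\xx',\yy'$ arise from $\xx,\yy$ by exchanging $\xx_B$ and $\yy_B$.

The \emph{CSI axioms} are the following rules, all valid for positive distributions. In (1)--(4) the context is fixed, and we abbreviate a statement to $A\ind B\mid U$.
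\begin{enumerate}
\item \emph{Symmetry.} $A\ind B\mid U$ implies $B\ind A\mid U$.
\item \emph{Decomposition and weak union.} $A\ind B\cup B'\mid U$ implies both $A\ind B\mid U$ and $A\ind B\mid U\cup B'$.
\item \emph{Contraction.} $A\ind B\mid U$ and $A\ind B'\mid U\cup B$ imply $A\ind B\cup B'\mid U$.
\item \emph{Intersection.} $A\ind B\mid U\cup B'$ and $A\ind B'\mid U\cup B$ imply $A\ind B\cup B'\mid U$.
\item \emph{Specialization and absorption.} The statement $X_A\ind X_B\mid X_{U\cup W},X_C=\cc$ implies $X_A\ind X_B\mid X_U,X_W=\xx_W,X_C=\cc$ for each $\xx_W\in\RR_W$. Conversely, the latter statements together imply the former.
\end{enumerate}
We use symmetry without mention.

\subsection{CStrees}
Consider the rooted tree with levels $L_k=\RR_{[k]}$ for $0\le k\le p$, and with edges $v\to vs$ for $v\in L_{k-1}$ and $s\in[d_k]$.

\begin{definition}
A \emph{CStree} $\TT$ is this tree together with, for each $k\in[p]$, a partition of $L_{k-1}$ into \emph{stages} of the form
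\[
S=\{v\in L_{k-1}: v_C=\cc\},\qquad C\subseteq[k-1],\quad \cc\in\RR_C .
\]
We call $X_C=\cc$ the \emph{context of $S$}. For $v\in S$ the edge $v\to vs$ carries the label $\theta_{S,s}$. Distinct pairs $(S,s)$ give distinct indeterminates.
\end{definition}

For an outcome $\xx$, let $S_k(\xx)$ be the stage containing $\xx_{[k-1]}$, and let $\pa_\xx(k)$ be the set $C$ in its context. By the shape of the stages,
\begin{equation}\label{eq:stage}
S_k(\yy)=S_k(\xx)\quad\Longleftrightarrow\quad \yy\text{ agrees with }\xx\text{ on }\pa_\xx(k).
\end{equation}
Put $\theta_k(\xx)=\theta_{S_k(\xx),x_k}$ and $m(\xx)=\theta_1(\xx)\cdots\theta_p(\xx)$. A distribution $f$ \emph{factorizes according to $\TT$} if one can substitute a probability vector for each $(\theta_{S,s})_s$ so that $f(\xx)=m(\xx)$ for all $\xx$. The model $\MM(\TT)$ consists of the positive distributions that factorize.

Let $\varphi_\TT\colon\R[p_\xx]\to\R[\theta]$ be the map $p_\xx\mapsto m(\xx)$. Let $\psi_\TT$ be its composition with the quotient by the relations $\sum_s\theta_{S,s}=1$. The positive solutions of these linear relations form a nonempty open subset of all solutions, so $\ker(\psi_\TT)$ is the ideal of polynomials vanishing on $\MM(\TT)$. A \emph{Markov basis} is a set of binomials that generates $\ker(\varphi_\TT)$; see \cite{DiS98}.

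The \emph{stage statement} of a stage $S\subseteq L_{k-1}$ with context $X_C=\cc$ is
\[
X_k\ind X_{[k-1]\setminus C}\mid X_C=\cc .
\]
Let $\J(\TT)$ be the closure of the stage statements under the CSI axioms, and let $\sat(\TT)$ be the set of saturated statements in $\J(\TT)$. Every $f\in\MM(\TT)$ has $f(x_k\mid\xx_{[k-1]})=\theta_k(\xx)$. Thus $f$ satisfies the stage statements, and hence all of $\J(\TT)$.

\subsection{Balanced CStrees}
For a vertex $v\in L_k$ define
\[
t(v)=\sum_{\xx:\ \xx_{[k]}=v}\ \prod_{l>k}\theta_l(\xx)\ \in\ \R[\theta].
\]

\begin{definition}
A CStree is \emph{balanced} if, for all $v,w\in L_{k-1}$ in the same stage and all $s,r\in[d_k]$, the following identity holds in $\R[\theta]$:
\begin{equation}\label{eq:bal}
t(vs)\,t(wr)=t(vr)\,t(ws).
\end{equation}
\end{definition}

\section{Combinatorics of balanced CStrees}\label{sec:comb}

In this section we attach a saturated statement to each stage of a balanced CStree.

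\subsection{The DAG of an outcome}
For an outcome $\xx$, let $G_\xx$ be the DAG on $[p]$ in which the parent set of $k$ is $\pa_\xx(k)$.

\begin{lemma}\label{lem:perfect}
If $\TT$ is balanced, then every $G_\xx$ is perfect.
\end{lemma}

\begin{proof}
Let $i<k$ both lie in $\pa_\xx(l)$, and suppose that $i\notin\pa_\xx(k)$. Obtain $\yy$ from $\xx$ by changing coordinate $i$, obtain $\zz$ by changing coordinate $k$, and obtain $\uu$ by making both of these changes. By \eqref{eq:stage}, the vertices $v=\xx_{[k-1]}$ and $w=\yy_{[k-1]}$ are in the same stage. So \eqref{eq:bal} holds with $s=x_k$ and $r=z_k$.

In this identity, set $\theta_{S,j}=0$ whenever $S\subseteq L_{n-1}$, $n>k$ and $j\ne x_n$. In each of the four sums, only the outcome ending in $x_{k+1}\cdots x_p$ survives, so we get an equality of monomials. Comparing the labels that belong to $X_l$ gives
\[
\theta_l(\xx)\,\theta_l(\uu)=\theta_l(\zz)\,\theta_l(\yy).
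\]
Hence $S_l(\xx)$ equals $S_l(\zz)$ or $S_l(\yy)$. Both possibilities contradict \eqref{eq:stage}, since $i,k\in\pa_\xx(l)$.
\end{proof}

\subsection{Saturating a stage statement}
The stage statement of $S\subseteq L_{k-1}$ involves only $X_1,\dots,X_k$. The next lemma distributes the later variables over its two sides.

\begin{lemma}\label{lem:split}
Suppose that every $G_\xx$ is perfect, and let $S\subseteq L_{k-1}$ be a stage with context $X_C=\cc$. There is a partition $[p]\setminus C=A\sqcup B$ with $\min B=k$ such that no $G_\xx$ with $\xx_C=\cc$ has an edge between $A$ and $B$.
\end{lemma}

\begin{proof}
All outcomes in this proof lie in the context $X_C=\cc$. Start with $A=[k-1]\setminus C$ and $B=\{k\}$. Since $\pa_\xx(k)=C$, no $G_\xx$ has an edge between these sets. We add $l=k+1,\dots,p$ in turn, keeping this property.

If no $\pa_\xx(l)$ meets $A$, put $l$ in $B$. Otherwise, if no $\pa_\yy(l)$ meets $B$, put $l$ in $A$. It remains to rule out that some $\pa_\xx(l)$ meets $A$ while some $\pa_\yy(l)$ meets $B$. Parents of $l$ are pairwise adjacent and there are no edges between $A$ and $B$, so in that case
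\[
\pa_\xx(l)\subseteq A\cup C\qquad\text{and}\qquad\pa_\yy(l)\subseteq B\cup C .
\]
Choose $\zz$ agreeing with $\xx$ on $A\cup C$ and with $\yy$ on $B\cup C$. By \eqref{eq:stage} we have $S_l(\xx)=S_l(\zz)=S_l(\yy)$, so $\pa_\xx(l)=\pa_\yy(l)$. This is impossible, because the second set meets $B$ and the first does not.
\end{proof}

For each stage $S$ we fix such a partition and define the saturated statement
\[
\sigma_S:\qquad X_A\ind X_B\mid X_C=\cc .
\]
Every element of $C$ precedes every element of $B$. So for all $\xx$ with $\xx_C=\cc$, the lemma gives
\begin{equation}\label{eq:parents}
\pa_\xx(l)\subseteq A\cup C\ \text{ if } l\in A\cup C,\qquad\quad
\pa_\xx(l)\subseteq B\cup C\ \text{ if } l\in B .
\end{equation}
By \eqref{eq:stage}, within this context the label $\theta_l(\xx)$ depends only on $\xx_A$ in the first case, and only on $\xx_B$ in the second. Hence there are monomials $\alpha(\xx_A)$ and $\beta(\xx_B)$ with
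\begin{equation}\label{eq:factor}
m(\xx)=\alpha(\xx_A)\,\beta(\xx_B)\qquad\text{whenever }\xx_C=\cc .
\end{equation}
Thus $\sigma_S$ holds in the model. We check that it also follows from the axioms.

\begin{lemma}\label{lem:derive}
The statement $\sigma_S$ belongs to $\sat(\TT)$.
\end{lemma}

\begin{proof}
Write $A_l=A\cap[l]$ and $B_l=B\cap[l]$. We show by induction on $l\ge k$ that $\J(\TT)$ contains $X_{A_l}\ind X_{B_l}\mid X_C=\cc$. For $l=k$ this is the stage statement of $S$.

Let $l>k$ and say $l\in B$; the case $l\in A$ is symmetric. For any $\xx$ with $\xx_C=\cc$ we have $\pa_\xx(l)\subseteq B_{l-1}\cup C$ by \eqref{eq:parents}. Weak union and specialization therefore turn the stage statement of $S_l(\xx)$ into
\[
X_{A_{l-1}}\ind X_l\mid X_{B_{l-1}}=\xx_{B_{l-1}},\ X_C=\cc .
\]
As $\xx_{B_{l-1}}$ is arbitrary, absorption gives $X_{A_{l-1}}\ind X_l\mid X_{B_{l-1}},X_C=\cc$. Contraction with the statement for $l-1$ completes the step.
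\end{proof}

\begin{example}
Consider the balanced CStree of \cite[Example 3.6]{ADV24}, on four variables with values $0,1$. The stages in $L_1$ are singletons, those in $L_2$ have contexts $X_1=0$ and $X_1=1$, and those in $L_3$ have contexts
\[
X_{\{1,2\}}=00,\qquad X_{\{1,2\}}=01,\qquad X_{\{1,3\}}=10,\qquad X_{\{1,3\}}=11 .
\]
Every $G_\xx$ has the edges $1\to2$, $1\to3$ and $1\to4$. Its only other edge is $2\to4$ if $x_1=0$, and $3\to4$ if $x_1=1$. Both DAGs are perfect, although their union is not. For the two stages in $L_2$, Lemma~\ref{lem:split} places $X_4$ on different sides:
\[
X_{\{2,4\}}\ind X_3\mid X_1=0,\qquad\quad X_2\ind X_{\{3,4\}}\mid X_1=1 .
\]
These two statements have twelve binomials up to sign, and the remaining stages contribute no others.
\end{example}

\section{Equations of decomposable context-specific models}\label{sec:alg}

\subsection{Main result}\label{subsec:main}
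Let $\TT$ be balanced, and let $I$ be the ideal generated by the binomials of the statements $\sigma_S$, where $S$ ranges over all stages.

\begin{proposition}\label{prop:markov}
We have $I=\ker(\varphi_\TT)$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:factor} shows that $I\subseteq\ker(\varphi_\TT)$. The kernel of a monomial map is spanned by differences of monomials with the same image, and here such monomials have the same degree. So let
\[
m(\xx^1)\cdots m(\xx^n)=m(\yy^1)\cdots m(\yy^n).
\]
We transform $p_{\xx^1}\cdots p_{\xx^n}$ into $p_{\yy^1}\cdots p_{\yy^n}$ modulo $I$, one coordinate at a time. Changes modulo $I$ preserve the displayed equality.

Suppose that $\xx^j$ and $\yy^j$ already agree on $[k-1]$ for all $j$, which is vacuous for $k=1$. Fix a stage $S\subseteq L_{k-1}$, with $\sigma_S$ given by $A$, $B$ and $X_C=\cc$, and put
\[
J=\{j: S_k(\xx^j)=S\}=\{j:S_k(\yy^j)=S\}.
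\]
Comparing the exponents of the labels $\theta_{S,s}$ shows that the list $(x^j_k)_{j\in J}$ is a rearrangement of $(y^j_k)_{j\in J}$. Since $k\in B$, we can permute the blocks $\xx^j_B$ with $j\in J$ so that $x^j_k=y^j_k$ for all $j\in J$. These outcomes all lie in the context $X_C=\cc$, so each transposition of blocks changes the monomial by a multiple of a binomial of $\sigma_S$. Since $\min B=k$, the coordinates in $[k-1]$ are untouched.

The sets $J$ of different stages in $L_{k-1}$ are disjoint and cover $[n]$. After treating them all, $\xx^j$ and $\yy^j$ agree on $[k]$ for all $j$. At $k=p$ the two monomials coincide.
\end{proof}

\begin{proposition}\label{prop:factor}
Every distribution $f$ that is a zero of $I$ factorizes according to $\TT$.
\end{proposition}

\begin{proof}
Let $S\subseteq L_{k-1}$ be a stage. The matrix $(f(\xx_A\xx_B\cc))_{\xx_A,\xx_B}$ of $\sigma_S$ has rank at most one. Summing over the coordinates after $k$ adds rows together and columns together. So the resulting matrix $(f(vs+))_{v\in S,\,s\in[d_k]}$ also has rank at most one. Let $(\theta_{S,s})_s$ be a nonzero row scaled to have sum one, or any probability vector if the matrix is zero. Then
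\[
f(vs+)=f(v+)\,\theta_{S,s}\qquad\text{for all } v\in S,\ s\in[d_k].
\]
Applying this along the path from the root to $\xx$ gives $f(\xx)=m(\xx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the ideal generated by the homogeneous polynomials vanishing on $\MM(\TT)$. We claim that
\[
I\ \subseteq\ I_{\sat(\TT)}\ \subseteq\ K\ \subseteq\ \ker(\varphi_\TT)\ =\ I .
\]
The first inclusion is Lemma~\ref{lem:derive}, the second holds because $\MM(\TT)$ satisfies $\J(\TT)$, and the equality is Proposition~\ref{prop:markov}.

For the third inclusion, let $F$ be homogeneous and vanish on $\MM(\TT)$. Give the labels arbitrary positive values, with no condition on their sums. The vector $(m(\xx))_\xx$ is a zero of the homogeneous ideal $I$. By Proposition~\ref{prop:factor}, its rescaling to sum one lies in $\MM(\TT)$, so $F$ vanishes at this vector. Thus $\varphi_\TT(F)$ vanishes on the positive orthant, and is the zero polynomial.

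All four ideals are therefore equal, which proves (2). Part (1) follows from Proposition~\ref{prop:factor}, since every distribution that factorizes is a zero of $\ker(\varphi_\TT)$. Finally, $\ker(\psi_\TT)$ contains $\sum_\xx p_\xx-1$, and modulo this element every polynomial is congruent to a homogeneous one. This proves (3).
\end{proof}

\subsection{Directed moralization}
A context $X_D=\xx_D$ is \emph{minimal} if $\J(\TT)$ contains a statement in this context from which no nonempty subset of $D$ can be absorbed. The empty context always counts as minimal. The \emph{DAG of the context} has vertex set $[p]\setminus D$. The parent set of $l$ is the smallest $P\subseteq[l-1]\setminus D$ such that $\J(\TT)$ contains
\[
X_l\ind X_{[l-1]\setminus(D\cup P)}\mid X_P,\ X_D=\xx_D .
\]
A smallest such set exists by weak union and intersection. This DAG is the minimal I-MAP used in \cite{ADV24}: each of its $d$-separation statements, read in the context $X_D=\xx_D$, belongs to $\J(\TT)$ \cite[Section 3.3]{Pea88}.

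The \emph{directed moralization} of a DAG $G$ adds the edge $i\to j$ whenever $i<j$ have a common child. Repeating it ends in a perfect DAG $G^{\per}$.

We use three standard facts \cite[Section 3.2.2]{L96}. Deleting edges preserves $d$-separation. If $A,B,U$ partition the vertices, then $U$ $d$-separates $A$ from $B$ exactly when no vertex of $A$ is adjacent to, or shares a child with, a vertex of $B$. A distribution factorizes according to a DAG exactly when it satisfies its $d$-separation statements.

\begin{proof}[Proof of Theorem~\ref{thm:moral}]
For each minimal context DAG $G$, let $G'$ be the result of the moralizations. Since $G\subseteq G'$, the statements of $G'$ lie in $\J(\TT)$.

Conversely, fix a stage $S\subseteq L_{k-1}$ and its statement $\sigma_S$. By Lemma~\ref{lem:derive} we can choose $D\subseteq C$ minimal under inclusion such that $\J(\TT)$ contains
\[
\tau:\qquad X_A\ind X_B\mid X_{C\setminus D},\ X_D=\cc_D .
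\]
Then $X_D=\cc_D$ is a minimal context. Let $G$ be its DAG, and let $H$ be the DAG on $[p]\setminus D$ with all possible edges except those between $A$ and $B$.

We claim that $G\subseteq H$. If $l<k$, then every earlier vertex is a parent of $l$ in $H$. If $l\ge k$, then $C\subseteq[l-1]$. For $l\in B$, decomposition and weak union turn $\tau$ into
\[
X_l\ind X_{A\cap[l-1]}\mid X_{\pa_H(l)},\ X_D=\cc_D ,
\]
so $\pa_G(l)\subseteq\pa_H(l)$. The case $l\in A$ is symmetric, and the claim follows.

A common child in $H$ of a vertex of $A$ and a vertex of $B$ would have to lie in $C$. This is impossible, because $C$ precedes $B$. Hence $H$ is perfect and $\tau$ is a $d$-separation statement of $H$. Directed moralization keeps a subgraph of a perfect DAG inside that DAG, so $G'\subseteq H$. Therefore $\tau$ is a saturated statement of $G'$.

Now $\tau$ specializes to $\sigma_S$, which gives the stage statement of $S$ by decomposition. So the statements of the DAGs $G'$ generate $\J(\TT)$. The binomials of $\tau$ include those of $\sigma_S$, so the saturated statements generate $I=I_{\sat(\TT)}$. Finally, take $G'=G^{\per}$. By Theorem~\ref{thm:main}(1), a positive distribution $f$ lies in $\MM(\TT)$ exactly when, for every minimal context, $f(\,\cdot\mid X_D=\xx_D)$ factorizes according to the corresponding perfect DAG.
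\end{proof}

\begin{remark}
The proof applies equally to any family of context DAGs whose $d$-separation statements, together with their specializations, make up $\J(\TT)$; compare \cite[Theorem 5.13]{ADV24}. In such a family, $\sigma_S$ is a specialization of a $d$-separation statement $\tau$ of some member $G$. Then $G$ has no edge between $A$ and $B$, so $G\subseteq H$ is immediate.
\end{remark}

\subsection{A characterization of balanced CStrees}
We finish by showing that the perfectness in Lemma~\ref{lem:perfect} is all that balance amounts to.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The implication (a)$\Rightarrow$(c) is Theorem~\ref{thm:main}(3).

(c)$\Rightarrow$(b). Let $i<k$ lie in $P=\pa_\xx(l)$. Define $f\in\MM(\TT)$ by choosing a positive nonuniform probability vector $q$ at the stage $S_l(\xx)$ and uniform vectors at all other stages. Let $g$ be the distribution proportional to $f^2$. It is a zero of the same binomials as $f$. By (c) it is a zero of $\ker(\psi_\TT)$, so it satisfies every stage statement.

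Since $\sum_s q_s^2>1/d_l$, the marginal of $g$ on $X_{[l-1]}$ is proportional to $1+\varepsilon\,\mathbf 1[X_P=\xx_P]$ for some $\varepsilon>0$. Hence, under $g$, the variable $X_k$ is not uniform given $\xx_{[k-1]}$, but it is uniform given any vertex obtained from $\xx_{[k-1]}$ by changing coordinate $i$. Such a vertex therefore lies outside $S_k(\xx)$, which means $i\in\pa_\xx(k)$.

(b)$\Rightarrow$(a). Let $S\subseteq L_{k-1}$ be a stage, take $A,B$ from Lemma~\ref{lem:split}, and let $v\in S$. Consider the sum defining $t(vs)$. By \eqref{eq:stage} and \eqref{eq:parents}, the factors with $l\in A$ depend only on $v$ and $\xx_{A\setminus[k]}$. The factors with $l\in B$ depend only on $s$ and $\xx_{B\setminus[k]}$. The sum therefore splits as a product $t(vs)=a(v)\,b(s)$, and \eqref{eq:bal} follows.
\end{proof}

\end{document}
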